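\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\title{\bf\Large Hamming codes and hypercube statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda(d,s)$ be the largest limiting proportion of $d$-dimensional subcubes of a large hypercube that contain exactly $s$ points of a given set. Alon, Axenovich and Goldwasser raised the problem of finding tight bounds on this quantity. We determine $\lambda(d,2^{d-k})$ exactly for every $k\ge2$ and all sufficiently large $d$. The optimum is attained by blow-ups of the Hamming code.
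\end{abstract}

\section{Introduction}

How often can a small random piece of a large structure have a prescribed size? For graphs this is the edge-statistics problem of Alon, Hefetz, Krivelevich and Tyomkyn~\cite{AHKT}, a relative of inducibility which has attracted much attention \cite{FS,KST,MMNT}.

We study the corresponding question in the hypercube. A \emph{$d$-subcube} of $\F^n$ is obtained by fixing $n-d$ coordinates. Let $\lambda(n,d,s)$ be the maximum, over $A\subseteq\F^n$, of the proportion of $d$-subcubes that contain exactly $s$ points of $A$. By averaging, it is non-increasing in $n$, and we let $\lambda(d,s)$ be its limit. Taking complements gives $\lambda(d,s)=\lambda(d,2^d-s)$.

This parameter was introduced by Alon, Axenovich and Goldwasser~\cite{AAG}; see also the work of Goldwasser and Hansen~\cite{GH} on inducibility in the hypercube. It is shown in \cite{AAG} that $\lambda(d,s)=1$ exactly when $s\in\{0,2^{d-1},2^d\}$, that $\lambda(d,s)\le1-\Omega(1/s)$ when $0<s<d/8$, and that $\lambda(d,s)\ge1-O(1/s)$ when $s$ is a power of two. Finding tight bounds for the values other than $1$ was left as an open problem. Using flag algebras, Bodn\'ar and Pikhurko~\cite{BP} then proved
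$$\lambda(3,2)=\frac89,\qquad \lambda(4,4)=\frac{26}{27},\qquad \lambda(4,2)=\frac{264}{343},$$
and observed that the optimal sets are blow-ups of small Hamming codes. To our knowledge, no value with $d\ge5$ other than $1$ has been determined.

We show that these three values belong to a general pattern, which holds for every Hamming code once $d$ is large.

\begin{thm}\label{t:main}
For every $k\ge2$ there is $d_0$ such that for all $d\ge d_0$, the value $\lambda(d,2^{d-k})$ equals the probability that $d$ independent uniformly random non-zero vectors span $\F^k$. That is,
$$\lambda(d,2^{d-k})=\sum_{q=0}^{k-1}(-1)^q\,2^{\binom q2}\genfrac{[}{]}{0pt}{}{k}{q}_2\left(\frac{2^{k-q}-1}{2^k-1}\right)^d .$$
\end{thm}

The formula is M\"obius inversion in the lattice of subspaces. For example, for large $d$,
$$\lambda(d,2^{d-2})=1-3^{1-d}\qquad\text{and}\qquad\lambda(d,2^{d-3})=1-7\left(\tfrac37\right)^d+14\left(\tfrac17\right)^d.$$
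The lower bound is given by the kernel of a $k\times n$ matrix in which all non-zero columns occur equally often. Our contribution is the upper bound, which holds for arbitrary sets $A$.

Section~\ref{s:pre} describes the proof, sets up the notation and collects four elementary inequalities. In Section~\ref{s:lower} we verify the lower bound and reduce the upper bound to Lemma~\ref{l:main}, which is proved in Section~\ref{s:upper}. Section~\ref{s:remarks} discusses stability and the remaining cases.

\section{Preliminaries}\label{s:pre}

\subsection{Proof outline}

Our strategy has a parallel in the work of Hu, Ma, Norin and Wu~\cite{HMNW} on the inducibility of oriented stars. They separate the vertices of large and of small degree, and make no attempt to repair a near-extremal graph step by step. Instead they prove one global inequality, in which all gains from misplaced edges are outweighed by losses, while the degrees are optimized by concavity. Our argument has a similar form, with subcubes in place of vertices.

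Call a subcube \emph{heavy} if $A$ has more than twice the target density in it. By convexity, the mean square deviation of a subcube from the target density is essentially at least its value for the Hamming code. This is a quantitative form of the bound of Friedman~\cite{Fri} and Bierbrauer~\cite{Bie} on orthogonal arrays. If there were no heavy subcubes, it would translate directly into a bound on the proportion of subcubes that miss the target. So a competitor can profit only from heavy subcubes.

The Hamming code has heavy subcubes of its own when $k\ge3$, and they have to be counted exactly. We therefore prove a local linearity statement, in the spirit of linearity testing~\cite{BLR}, whose error is linear in the losses. The heavy subcubes explained by this linear structure contribute the same amount as in the Hamming code, up to a negligible error. The others recover at most a fraction $1-c$ of the losses.

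\subsection{Probabilistic point of view}

Fix $k\ge2$ and let $M=2^k$. Let $A\subseteq\F^n$ have indicator function $f$, and put $h=Mf-1$.

For $D=(i_1,\dots,i_j)\in[n]^j$ and $y\in\F^j$, write $yD=\sum_l y_le_{i_l}$. The \emph{cube} $(x,D)$ is the family of points $x+yD$, indexed by $y\in\F^j$. Directions may repeat, and points are counted with multiplicity. For a function $g$ on $\F^n$, let $g_D(x)$ be its average over this cube.

Now choose $x\in\F^n$ and $i_1,i_2,\ldots\in[n]$ independently and uniformly, and let $D_j=(i_1,\dots,i_j)$. Write $g_j=g_{D_j}(x)$. If $G$ is a function of $(x,D_j)$, then $G'$ denotes its value at $(x+e_{i_{j+1}},D_j)$. Thus $g_{j+1}=(g_j+g_j')/2$. Let
$$p=p(A)=\Pr[h_d\ne0].$$
The first $d$ directions are distinct with probability at least $1-d^2/n$. So $1-p$ is within $d^2/n$ of the proportion of $d$-subcubes with exactly $2^{d-k}$ points of $A$.

The \emph{corank} of a family of vectors in $\F^k$ is the codimension of its span. Let $\pi^*$ be the uniform distribution on $\F^k\setminus\{0\}$. Let $q^*$ be the corank of $d$ independent samples from $\pi^*$, and put $p^*=\Pr[q^*\ge1]$. We will prove the following.

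\begin{thm}\label{t:main2}
If $d$ is sufficiently large in terms of $k$, then $p(A)\ge p^*$ for all $n$ and all $A\subseteq\F^n$. Equality is attained whenever $M-1$ divides $n$.
\end{thm}

Letting $n\to\infty$ gives Theorem~\ref{t:main}.

\subsection{Notation}

Let $Tg(x)=\frac1n\sum_ig(x+e_i)$ and $U=(I+T)/2$. These operators act on the variable $x$ and commute with averaging over cubes. Norms and inner products are taken with respect to the probability measure above. Averaging along one direction is an orthogonal projection, and these projections commute and have mean $U$. Hence $\|g_j\|^2=\ip g{U^jg}$. We also use
$$\mathcal D(G,H)=\ip G{(I-U)H}=\tfrac14\,\E[(G-G')(H-H')],\qquad \mathcal D(G)=\mathcal D(G,G).$$

Put
$$\theta=\frac{M-2}{2(M-1)}\in\left[\tfrac13,\tfrac12\right),\qquad r=(U-\theta)h,\qquad Y_j=h_j+1\in[0,M].$$
The function $r$ measures how far the degrees into $A$ are from those of the Hamming code. Direct computation gives
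\begin{equation}\label{e:r}
r=\frac M2\,Tf\ \text{ on }A,\qquad r=\frac M2\left(Tf-\frac1{M-1}\right)\ \text{ outside }A,
\end{equation}
and
\begin{equation}\label{e:TY}
TY_j=\E[Y_j'\mid x,D_j]=\frac{M-Y_j}{M-1}+2r_j .
\end{equation}
In particular $TY_j\le2\theta+2r_j$ when $Y_j\ge2$.

Let $\mu=\E h$, $\omega=\ip f{Tf}$ and $b_j=\|r_j\|^2$. The spectrum of $U$ lies in $[0,1]$. If $\nu$ is the spectral measure of $h$, then
$$\|h_j\|^2=\int u^j\,d\nu(u)\qquad\text{and}\qquad b_j=\int u^j(u-\theta)^2\,d\nu(u).$$

Constants in $O(\cdot)$ depend only on $k$ and on auxiliary parameters, which will themselves be chosen in terms of $k$. The notation $\tO(\cdot)$ also hides a bounded power of $d$. We always assume that $d$ is large. All estimates, including $o(\cdot)$ as $d\to\infty$, are uniform in $n$ and $A$.

\subsection{Basic inequalities}

Let $\Delta_j=(h_j-h_j')/2$. The first lemma says that a cube splits evenly in most directions.

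\begin{lem}\label{l:parseval}
If $\Xi\ge0$ is a function of $(x,D_{j+1})$ that is symmetric in the directions, then
$$\E[\,\Xi\Delta_j^2\mid x\,]\le\frac{M^2}{j+1}\,\E[\,\Xi\mid x\,].$$
\end{lem}
\begin{proof}
The number $\Delta_j$ is the Fourier coefficient of $y\mapsto h(x+yD_{j+1})$ at the last coordinate. By Parseval's identity, the squares of the coefficients at the $j+1$ coordinates sum to at most $M^2$. Now use symmetry.
\end{proof}

\begin{lem}\label{l:two}
Let $a\ge2$ and $\xi>0$, and put $g(t)=(t-a)_+$ and $\Phi(t)=tg(t)$. If $Y,Y'\ge0$, $m=(Y+Y')/2$ and $\Delta=(Y-Y')/2$, then
$$\Phi(m)\le\frac{\one_{m>a}}2\Big(g(Y)(Y'+2\xi)+g(Y')(Y+2\xi)\Big)+\frac{\Delta^2\Phi(m)}{\xi^2}.$$
\end{lem}
\begin{proof}
We may assume $m>a$. Since $2\Phi(m)=(Y-a)Y'+(Y'-a)Y+2\Delta^2$, we have
$$\Phi(m)\le\tfrac12\big(g(Y)Y'+g(Y')Y\big)+\min\{\Delta^2,\Phi(m)\}.$$
If $\Phi(m)>\xi^2$, the minimum is at most $\Delta^2\Phi(m)/\xi^2$. Otherwise it is at most $\min\{\Delta^2,\xi^2\}\le\xi|\Delta|\le\xi(g(Y)+g(Y'))$.
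\end{proof}

Let $N(u)=\sum_{j=0}^{d-2}(d-1-j)\theta^{d-2-j}u^j$, so that
\begin{equation}\label{e:taylor}
u^d=\theta^d+d\theta^{d-1}(u-\theta)+(u-\theta)^2N(u).
\end{equation}

\begin{lem}\label{l:poly}
For $0<c\le1/2$ and $0\le u\le1$,
$$\left(1-c+\frac{1-u}2\right)\sum_{j=0}^{d-1}\theta^{d-1-j}u^j\le(1-\theta)\left(1-c+\frac3{d-1}\right)N(u).$$
\end{lem}
\begin{proof}
Denote the sum by $\Sigma$. If $u\ge\theta$, then $\Sigma=d\theta^{d-1}+(u-\theta)N(u)$ and $N(u)\ge\binom d2\theta^{d-2}$. If $u\le\theta$, then Chebyshev's sum inequality gives $\theta N(u)\ge\frac{d-1}2\Sigma$. In both cases $\Sigma\le\big((u-\theta)_++\frac1{d-1}\big)N(u)$. Finally, for $u\ge\theta$ and $t=\frac{1-u}{1-\theta}$,
$$\left(1-c+\tfrac{1-u}2\right)(u-\theta)\le(1-c)(1+t)(1-\theta)(1-t)\le(1-c)(1-\theta).\qedhere$$
\end{proof}

Call a distribution $\pi$ on $\F^k$ \emph{balanced} if $\|\pi-\pi^*\|_1\le1/d$. Put $\theta_0=1$, $\theta_1=\theta$ and $\theta_2=\theta/2$.

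\begin{lem}\label{l:sym}
Let $\pi$ be balanced, $q\in\{0,1,2\}$ and $j\le d$.
\begin{enumerate}
\item[(i)] The probability that $j$ independent samples from $\pi$ have corank at least $q$ is $O(\theta_q^j)$. This remains true if up to two of the samples are prescribed.
\item[(ii)] Let $\psi$ be a fixed function on $\{0,\dots,k\}$ that vanishes below $q$, and let $\Psi(\pi)$ be the expectation of $\psi$ at the corank of $d$ samples from $\pi$. Then
$$\Psi(\pi)=\Psi(\pi^*)+\tO\big(\theta_q^d\,(\pi(0)+\|\pi-\pi^*\|_2^2)\big).$$
\end{enumerate}
\end{lem}
\begin{proof}
Under $\pi^*$, hyperplanes have measure $\theta$, and subspaces of codimension two have measure $\frac\theta2-\frac1{2(M-1)}$. A union bound gives (i).

For (ii), regard $\Psi$ as a homogeneous polynomial of degree $d$ in the numbers $\pi(v)$. By (i), its first and second partial derivatives are $O(d^2\theta_q^d)$ on the convex set of balanced distributions. The group $\mathrm{GL}_k(\F)$ preserves $\Psi$ and $\pi^*$ and is transitive on non-zero vectors. So the derivatives at $\pi^*$ with respect to $\pi(v)$, $v\ne0$, are all equal. The linear term in Taylor's formula is therefore $\tO(\theta_q^d\pi(0))$, and (ii) follows.
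\end{proof}

\section{Lower bound and the main lemma}\label{s:lower}

\begin{lem}\label{l:lower}
If $M-1$ divides $n$, then some $A\subseteq\F^n$ has $p(A)=p^*$.
\end{lem}
\begin{proof}
Let $A$ be the kernel of a $k\times n$ matrix with each non-zero column repeated $n/(M-1)$ times. If the columns indexed by $D_d$ have corank $q$, then $Y_d=1$ when $q=0$, and $Y_d\in\{0,2^q\}$ when $q\geq1$.
\end{proof}

For the upper bound we introduce two losses and one gain. The losses are
$$S=\int(u-\theta)^2N(u)\,d\nu(u)+\frac{M^2}2d\theta^{d-1}\omega\qquad\text{and}\qquad R=\E\big[(1-h_d^2)_+\one_{h_d\ne0}\big].$$
The gain, which comes from the heavy cubes, is
$$W=\E(h_d^2-1)_+=\E\,Y_d(Y_d-2)_+.$$
We will compare it with $W^*=\E(2^{q^*}-2)_+$.

\begin{lem}\label{l:identity}
We have $p-p^*=S+R-(W-W^*)+O(d\theta^d|\mu|)$.
\end{lem}
\begin{proof}
By definition, $p=\|h_d\|^2+R-W$. Since $h^2=M-1+(M-2)h$, we have $\|h\|^2=M-1+(M-2)\mu$. From \eqref{e:r} we get $\ip hr=\frac{M^2}2\omega-(1-\theta)\mu$. Integrating \eqref{e:taylor} against $\nu$ now gives
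$$\|h_d\|^2=(M-1)\theta^d+S+O(d\theta^d|\mu|).$$
Counting the hyperplanes that contain all $d$ samples gives $(M-1)\theta^d=\E[2^{q^*}-1]=p^*+W^*$.
\end{proof}

The rest of the argument is contained in the next lemma.

\begin{lem}\label{l:main}
There is $c=c(k)>0$ such that
$$W\le W^*+(1-c)(S+R)+O(\theta^d|\mu|)\qquad\text{and}\qquad|\mu|=\tO(S+R)+O\big((p-p^*)_+\big).$$
\end{lem}

\begin{proof}[Proof of Theorem~\ref{t:main2}, assuming Lemma~\ref{l:main}]
Lemmas~\ref{l:identity} and~\ref{l:main} give
\begin{equation}\label{e:final}
p-p^*\ge(c-o(1))(S+R)-o\big((p-p^*)_+\big).
\end{equation}
If $p<p^*$, the left side is negative and the right side is not. So $p\ge p^*$, and Lemma~\ref{l:lower} gives the case of equality.
\end{proof}

\section{Proof of Lemma~\ref{l:main}}\label{s:upper}

\subsection{Further notation and first estimates}

All errors will be measured by the normalized loss
$$Z=(S+R)/\theta^d.$$
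We do not assume that $Z$ is small. The sequence $b_j$ is non-increasing, and $S\ge\theta^{d-2-j}b_j$ for $j\le d-2$. Hence
\begin{equation}\label{e:b}
\omega\le Z\qquad\text{and}\qquad b_j\le Z\theta^j\quad(0\le j\le d).
\end{equation}

We begin with estimates for cubes through a given point. Put $F_j^g(x)=\E[g_j^2\mid x]$, $\eps=1/(12d)$ and $K=(\theta-\frac14)I+\frac14T$. The matrices $K\pm\eps I$ have non-negative entries, and their row and column sums are $\theta\pm\eps$.

\begin{claim}\label{c:var}
Let $g=h$, or let $g=h-h(\,\cdot+e_i)$ for some $i$. For each $j\le d$ there is a function $\Gamma_j^g\ge0$ of mean $\tO(Z\theta^j)$ such that
$$(K-\eps I)^jg^2-\Gamma_j^g\le F_j^g\le2M^2\theta^j+\Gamma_j^g .$$
\end{claim}
\begin{proof}
Let $\rho=(U-\theta)g$. Expanding $(g_j+g_j')^2/4$ and using $Tg_j=(2\theta-1)g_j+2\rho_j$, we obtain
$$F_{j+1}^g=KF_j^g+\E[g_j\rho_j\mid x].$$
The last term has absolute value at most $\eps F_j^g+F_j^\rho/\eps$. Iterating, and using $|g|\le M$ and $(\theta+\eps)^j\le2\theta^j$, gives the inequalities with
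$$\Gamma_j^g=\frac1\eps\sum_{l<j}(K+\eps I)^{j-1-l}F_l^\rho .$$
The bound on the mean follows from $\E F_l^\rho\le4b_l$ and \eqref{e:b}.
\end{proof}

Call a pair $(x,i)$ \emph{flat} if $\E_{D}\big(h_D(x)-h_D(x+e_i)\big)^2\le\theta^d/4$, where $D$ is uniform in $[n]^d$.

\begin{claim}\label{c:flat}
A random pair $(x,i)$ is flat with probability $\tO(Z)$.
\end{claim}
\begin{proof}
Write $(K-\eps I)/(\theta-\eps)=P=\alpha I+(1-\alpha)T$, where $0\le\alpha\le1/2$. Then $Ph=\beta h+2(1-\alpha)r$ with $|\beta|\le1/2$, and so $\|P^dh-\beta^dh\|\le4\|r\|$. It follows that $P^df(x)\ge1/(2M)$, except with probability $O(b_0)$.

Let $f^i=f(\,\cdot+e_i)$. By Markov's inequality, $P^d(ff^i)(x)\le1/(8M)$, except with probability $O(\omega)$. The function $g=h-h(\,\cdot+e_i)$ satisfies $g^2\ge M^2(f-2ff^i)$. So outside these two events $P^dg^2(x)\ge1$, and Claim~\ref{c:var} gives $F_d^g(x)\ge\frac34\theta^d-\Gamma_d^g(x)$. Finally, $\Gamma_d^g(x)\ge\theta^d/2$ has probability $\tO(Z)$.
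\end{proof}

\begin{claim}\label{c:heavy}
For fixed $\gamma,\gamma'\in(0,1)$ there is a function $\Gamma\ge0$ of mean $\tO(Z\theta^d)$ such that
$$\Pr[h_d>1+\gamma\mid x]\le\gamma'\theta^d+\Gamma(x).$$
\end{claim}
\begin{proof}
Put $\eta_0=\theta\frac{2+\gamma/4}{2+\gamma/2}$ and fix $\eta\in(\eta_0,\theta)$. Choose $L$ with $2M^2(\eta/\theta)^L\le\gamma'$. For $d-L\le j\le d$, let
$$t_j=1+\gamma-(d-j)\frac{\gamma}{2L}\qquad\text{and}\qquad H_j(x)=\Pr[h_j>t_j\mid x].$$
By Lemma~\ref{l:parseval}, a proportion $1-O(1/d)$ of the event $h_{j+1}>t_{j+1}$ has $|\Delta_j|\le\gamma/(2L)$, and there both $h_j$ and $h_j'$ exceed $t_j$. If $h_j>t_j$ and $r_j\le\theta\gamma/8$, then \eqref{e:TY} and Markov's inequality show that $h_j'>t_j$ has conditional probability at most $\eta_0$. Therefore
$$H_{j+1}(x)\le\eta H_j(x)+2\Pr[r_j>\theta\gamma/8\mid x].$$
The last term has mean $O(b_j)$. Iterate $L$ times, and bound $H_{d-L}\le F^h_{d-L}$ by Claim~\ref{c:var}.
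\end{proof}

\begin{claim}\label{c:small}
For fixed $\gamma\in(0,1)$ and $j\in\{d,d+1,d+2\}$ we have $\Pr[0<|h_j|\le1-\gamma]=O(R)$.
\end{claim}
\begin{proof}
For $j=d$ this follows from the definition of $R$. By Lemma~\ref{l:parseval}, at least half of the event $0<|h_{j+1}|\le1-\gamma$ has $|\Delta_j|\le\gamma/2$. There $|h_j|,|h_j'|\le1-\gamma/2$, and one of them is non-zero. So this event has probability at most $4\Pr[0<|h_j|\le1-\gamma/2]$.
\end{proof}

\subsection{Local linear structure}

Let $B\in[n]^L$. Call the cube $(x,B)$ \emph{affine} if $\{y\in\F^L:x+yB\in A\}$ is empty or an affine subspace. Call it \emph{ideal} if this set is empty or an affine subspace of codimension at most $k$.

\begin{claim}\label{c:affine}
For fixed $L$, a random $L$-dimensional cube is affine, except with probability $\tO(Z)$.
\end{claim}
\begin{proof}
Put $\gamma=1/(8M^2)$. Consider a cube $(x,\widehat B)$ of dimension $L+1$. Say that $D\in[n]^d$ is \emph{tame} for it if the function $y\mapsto h_D(x+y\widehat B)$ has one of the following two forms:
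\begin{itemize}
\item it is identically zero; or
\item it is within $\gamma$ of a function $\pm(-1)^{v\cdot y}$, and it is positive whenever $x+y\widehat B\in A$.
\end{itemize}
If $D$ is not tame, then one of the following occurs.
\begin{enumerate}
\item[(a)] At some point of the cube, $h_D>1+\gamma$.
\item[(b)] At some point of the cube, $0<|h_D|<1-\gamma$.
\item[(c)] At some point of the cube that lies in $A$, $h_D\le-1+\gamma$.
\item[(d)] On some edge or two-dimensional face, the average of $h_D$ is within $\gamma$ of $\pm1/2$.
\end{enumerate}
Indeed, if (a) and (b) fail, each value is zero or within $\gamma$ of $\pm1$. If (d) also fails, then either all values are zero, or none is zero and the signs on each face have product $1$.

For random $x$, $\widehat B$ and $D$, events (b) and (d) have probability $O(R)$ by Claim~\ref{c:small}. So does (c), because
$$\Pr[x\in A,\ Y_d\le\gamma]=\E[Y_d\one_{Y_d\le\gamma}]/M\le R.$$
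We bound (a) by Claim~\ref{c:heavy}, with $\gamma'=\gamma/2^{L+2}$. By Markov's inequality and Claim~\ref{c:var}, all but a proportion $\tO(Z)$ of the cubes $(x,\widehat B)$ are \emph{clean}, in the following sense: a random $D$ is tame with probability at least $1-\gamma\theta^d$, and $F_d^h\le3M^2\theta^d$ at every point of the cube.

Now fix $y^1,y^2,y^3\in\F^L$. Let $\mathcal A$ be the event that the three points $x+y^lB$ lie in $A$, but their sum $z$ does not. It suffices to show that $\Pr[\mathcal A]=\tO(Z)$. If $z\notin A$ and $|r(z)|\le1/4$, then $Tf(z)\ge1/(2M)$ by \eqref{e:r}. Hence, for a further random direction $i$,
\begin{equation}\label{e:A}
\Pr[\mathcal A]\le16b_0+2M\Pr[\mathcal A,\ z+e_i\in A].
\end{equation}
Suppose that the last event holds and that $(x,(B,i))$ is clean. For a tame $D$ of the second kind, $h_D$ is positive at the three points, and therefore at $z$. It is also positive at $z+e_i$. So for every tame $D$, the values $h_D(z)$ and $h_D(z+e_i)$ are both zero or both within $\gamma$ of $1$. Consequently
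$$\E_D\big(h_D(z)-h_D(z+e_i)\big)^2\le M^2\gamma\theta^d+16\gamma^2F_d^h(z)\le\theta^d/4,$$
and $(z,i)$ is flat. Since $(z,i)$ is uniformly distributed, Claim~\ref{c:flat} and \eqref{e:A} finish the proof.
\end{proof}

Say that $B\in[n]^k$ is a \emph{basis at $x$} if there is exactly one $y\in\F^k$ with $x+yB\in A$. In this case we write $\sigma_B(x)=y$. Fix $L_0$ with $2M^2\theta^{L_0}\le1/32$, and put $c_0=\frac12\binom{L_0}k^{-1}$. Call $x$ \emph{rich} if at least $c_0n^k$ tuples are bases at $x$.

\begin{claim}\label{c:ideal}
Except with probability $\tO(Z)$, a random cube of fixed dimension is ideal, and a random point is rich.
\end{claim}
\begin{proof}
Let $(x,B)$ be a random cube, and let $B'$ be uniform in $[n]^{L_0}$. By Claim~\ref{c:var}, we may assume that $F_{L_0}^h\le1/16$ at all points of $(x,B)$. By Jensen's inequality, $|h_{(B,B')}(x)|<1/2$ for at least $3/4$ of the tuples $B'$. Suppose that $(x,B)$ is affine but not ideal. If $(x,(B,B'))$ is affine, then its codimension also exceeds $k$, and so $h_{(B,B')}(x)\le-1/2$. Thus this larger cube is not affine for at least $3/4$ of the tuples $B'$, and Claim~\ref{c:affine} gives the first statement.

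It follows that for all but a proportion $\tO(Z)$ of the points $x$, at least half of the cubes $(x,B')$ are ideal and have $|h_{B'}(x)|<1/2$. Such a cube meets $A$ in a subspace of codimension exactly $k$, so some $k$ of its directions form a basis at $x$. Hence $x$ is rich.
\end{proof}

We will use the following fact of linear algebra.
\begin{itemize}
\item[($*$)] Suppose that $B$ is among the directions of an ideal cube, and is a basis at one of its points. Then $B$ is a basis at all of its points, and $\sigma_B$ is an affine map from the cube onto $\F^k$ which vanishes exactly at the points of $A$.
\end{itemize}
Indeed, an affine subspace of codimension at most $k$ which meets a $k$-dimensional coordinate flat in exactly one point is the graph of an affine function of the other coordinates.

For each rich $x$ choose a basis $B_x$ at $x$, and let $\sigma_x=\sigma_{B_x}(x)$. Note that $x\in A$ if and only if $\sigma_x=0$. Define the \emph{label} of a direction $i$ at $x$ by
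$$\ell_x(i)=\sigma_{B_x}(x+e_i)+\sigma_x ,$$
with $\ell_x(i)=0$ if $B_x$ is not a basis at $x+e_i$. Let $\pi_x$ be the distribution of the label of a random direction. Call $x$ \emph{regular} if it is rich and $\pi_x$ is balanced. Call $(x,i,i')$ \emph{good} if $x$ and $x+e_i$ are regular and the cube $(x,(B_x,B_{x+e_i},i,i'))$ is ideal.

\begin{claim}\label{c:good}
The bases can be chosen so that
$$\Pr[(x,i,i')\text{ is not good}]+\E\big[\one_{x\text{ rich}}\,(\pi_x(0)+\|\pi_x-\pi^*\|_2^2)\big]=\tO(Z).$$
In particular, $x$ is regular except with probability $\tO(Z)$.
\end{claim}
\begin{proof}
Choose the bases independently and uniformly. We bound the expectation of the left side. No tuple is chosen at a given point with probability more than $1/(c_0n^k)$. So by Claim~\ref{c:ideal}, cubes built from one or two chosen bases and boundedly many random directions are non-ideal with probability $\tO(Z)$.

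For rich $x$, let $\delta_x$ be the proportion of directions $i$ for which $(x,(B_x,i))$ is not ideal. Then $\E[\one_{x\text{ rich}}\delta_x]=\tO(Z)$. For $v\in\F^k$, let $z_v=x+(v+\sigma_x)B_x$. This point lies in $A$ exactly when $v=0$. By ($*$),
$$|\pi_x(v)-Tf(z_v)|\le\delta_x .$$
The distribution of $z_v$, restricted to rich $x$, has density at most $M/c_0$. So by \eqref{e:r}, the second term in the claim has expectation $O(\omega+b_0)+\tO(Z)=\tO(Z)$. By Markov's inequality, $x$ is regular except with probability $\tO(Z)$. This also bounds the first term.
\end{proof}

Fix such a choice of bases. Let $(x,i,i')$ be good. By ($*$), the maps $\sigma_{B_x}$ and $\sigma_{B_{x+e_i}}$ on the corresponding cube are affine, onto, and have the same zero set. So the second is the composition of the first with an invertible linear map $\Lambda$. This map is determined by the values on $(x,B_x)$, and so does not depend on $i'$. We obtain
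\begin{equation}\label{e:step}
\sigma_{x+e_i}=\Lambda(\sigma_x+\ell_x(i)),\qquad\ell_{x+e_i}(i)=\Lambda\ell_x(i),\qquad\ell_{x+e_i}(i')=\Lambda\ell_x(i').
\end{equation}

Let $\Omega_j^q(x)$ be the event that $x$ is regular and the labels at $x$ of the directions in $D_j$ have corank at least $q$. We omit $x$ when it is the base point. For regular $x$, let $Y_j^*$ be the value of $Y_j$ predicted by the labels: it is $2$ to the power of their corank if $\sigma_x$ lies in their span, and $0$ otherwise.

\begin{claim}\label{c:prop}
Let $q\in\{0,1,2\}$, $1\le j\le d$ and $y\in\F^{j+1}$. Each of the following is $\tO(Z\theta_q^j)$:
$$\E\big[|Y_j-Y_j^*|\one_{\Omega_j^q}\big],\qquad\E\big[|Y_{j+1}-Y_{j+1}^*|\one_{\Omega_j^q}\big],\qquad\Pr\big[\Omega_j^q(x)\,\triangle\,\Omega_j^q(x+yD_{j+1})\big].$$
\end{claim}
\begin{proof}
Walk from $x$ to $x+yD_{j+1}$ along the directions $i_l$ with $y_l=1$, in order. Say that the step from $z$ in direction $i_l$ \emph{succeeds} if $(z,i_l,i_{l'})$ is good for every $l'\le j+1$ with $l'\ne l$. By \eqref{e:step}, a successful step applies one invertible linear map to all $j+1$ labels, so it preserves the corank of the first $j$.

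Suppose that $\Omega_j^q(x)$ holds and some step fails. If the first failing step starts at $z$, then $\Omega_j^q(z)$ holds and some $(z,i_l,i_{l'})$ is not good. For a fixed $l$, the pair $(z,D_{j+1})$ is uniformly distributed. Condition on $z$, $i_l$ and $i_{l'}$, and apply Lemma~\ref{l:sym}(i) and Claim~\ref{c:good}. Summing over $l$ and $l'$, we find that this happens with probability $\tO(Z\theta_q^j)$.

If $\Omega_j^q(x)$ holds and all steps succeed, then $\Omega_j^q(x+yD_{j+1})$ holds. Moreover, by \eqref{e:step}, the endpoint lies in $A$ if and only if $\sigma_x+\sum_ly_l\ell_x(i_l)=0$. Averaging over $y$, with $y_{j+1}=0$ for the first bound, gives the first two bounds. The third follows because replacing $x$ by $x+yD_{j+1}$ is a measure-preserving involution.
\end{proof}

\subsection{Contribution of cubes of positive corank}

\begin{claim}\label{c:on}
We have
\begin{align}
\E\big[Y_d(Y_d-2)_+\one_{\Omega_d^2}\big]&=(1+\mu)W^*+\tO(Z\theta_2^d),\label{e:on}\\
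|\mu|&=\tO(S+R)+O\big((p-p^*)_+\big).\label{e:mu}
\end{align}
\end{claim}
\begin{proof}
The number $Y_d$ is the average of $Mf$ over the cube, and it does not depend on the choice of base point in the cube. Move the base point and apply Claim~\ref{c:prop}. This shows that the left side of \eqref{e:on} is
$$\E\big[Mf(x)(Y_d^*-2)_+\one_{\Omega_d^2}\big]+\tO(Z\theta_2^d).$$
For regular $x\in A$ we have $\sigma_x=0$. So the expectation equals $\E[Mf(x)\one_{x\text{ regular}}\Psi(\pi_x)]$, where $\Psi$ corresponds to $\psi(q)=(2^q-2)_+$. We have $\E[Mf]=1+\mu$ and $\Psi(\pi^*)=W^*=O(\theta_2^d)$. Now Lemma~\ref{l:sym}(ii) and Claim~\ref{c:good} give \eqref{e:on}.

The same argument with $\psi(q)=\one_{q\ge1}$ gives
$$\E[Y_d\one_{\Omega_d^1}]=(1+\mu)p^*+\tO(Z\theta^d)\qquad\text{and}\qquad\Pr[\Omega_d^1]=p^*+\tO(Z\theta^d).$$
Hence $\E[h_d\one_{\Omega_d^1}]=\mu p^*+\tO(Z\theta^d)$. On $\Omega_d^1$ we have $|Y_d^*-1|\ge1$, so Claim~\ref{c:prop} yields $\Pr[h_d\ne0,\ \Omega_d^1]\ge p^*-\tO(Z\theta^d)$. Therefore the probability that $h_d\ne0$ and $\Omega_d^1$ fails is at most $p-p^*+\tO(Z\theta^d)$. As $\mu=\E h_d$ and $|h_d|\le M$,
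$$|\mu|\le|\mu|p^*+M(p-p^*)_++\tO(Z\theta^d).$$
Since $p^*=o(1)$ and $Z\theta^d=S+R$, this proves \eqref{e:mu}.
\end{proof}

\subsection{Contribution of the other heavy cubes}

It remains to show that the heavy cubes outside $\Omega_d^2$ do not make up for the losses. The next claim improves slightly on the trivial bound $b_j/\kappa$. This improvement is the source of the constant $c$ in Lemma~\ref{l:main}.

\begin{claim}\label{c:eff}
There is $c_1\in(0,1/2]$, depending only on $k$, with the following property. Let $1/3\le\kappa\le1-\theta$, and let $G\ge0$ be a function of $(x,D_j)$ such that $h_j\ge G+1$ wherever $G>0$. Then
$$2\ip G{r_j}-\kappa\|G\|^2\le\frac1\kappa\int u^j(u-\theta)^2\left(1-c_1+\frac{1-u}2\right)d\nu(u).$$
\end{claim}
\begin{proof}
Let $X=\|r_j-\kappa G\|$, so that the left side is $(b_j-X^2)/\kappa$. Since $(I-U)h_j=(1-\theta)h_j-r_j$,
$$\mathcal D(G^2,h_j)+\ip{G^2}{r_j-\kappa G}=\ip{G^2}{(1-\theta)h_j-\kappa G}\ge\tfrac12\|G\|^2 .$$
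We have $|h_j-h_j'|\le M$ and $G\le M$. By the Cauchy--Schwarz inequality, the two terms on the left are at most $M\|G\|\sqrt{\mathcal D(G)}$ and $M\|G\|X$. Thus $\|G\|\le2M(\sqrt{\mathcal D(G)}+X)$. The triangle inequality gives
$$\kappa\sqrt{\mathcal D(G)}\le\sqrt{\mathcal D(r_j)}+X\qquad\text{and}\qquad\sqrt{b_j}\le\kappa\|G\|+X .$$
Hence $b_j\le C(X^2+\mathcal D(r_j))$ for some $C=C(k)\ge1$. Put $c_1=1/(2C)$. Then $X^2\ge X^2/2\ge c_1b_j-\mathcal D(r_j)/2$. The claim follows because $\mathcal D(r_j)=\int u^j(u-\theta)^2(1-u)\,d\nu(u)$.
\end{proof}

Let $J_j$ be the indicator of the complement of $\Omega_j^2$. It is symmetric in the directions of $D_j$.

\begin{claim}\label{c:rec}
For fixed $\tau\in(0,1/4]$,
$$\E\big[J_dY_d(Y_d-2-\tau)_+\big]\le(1+\tau)^2(1-c_1)S+o(S+R).$$
\end{claim}
\begin{proof}
Put
$$a=2+\tau,\qquad\eta=\frac{M-a}{(M-1)a},\qquad\kappa=\frac{2(1-\theta)}a,\qquad\xi=\frac{\theta-\eta}4 .$$
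Then $0<\xi\le\tau$ and $\theta_2<\theta-2\xi<\theta$. Let $g$ and $\Phi$ be as in Lemma~\ref{l:two}, and let
$$w_j=\E[J_j\Phi(Y_j)]\qquad\text{and}\qquad G=J_jg(Y_j).$$
Choose a constant $j_0$ with $1-M^2/(\xi^2j_0)\ge1/(1+\xi)$, and let $j_0\le j<d$.

Apply Lemma~\ref{l:two} to $Y_j$ and $Y_j'$, multiply by $J_{j+1}$ and take expectations. The last term is bounded by Lemma~\ref{l:parseval} with $\Xi=J_{j+1}\Phi(Y_{j+1})$. This gives
\begin{equation}\label{e:rec1}
\frac{w_{j+1}}{1+\xi}\le\frac12\,\E\Big[J_{j+1}\one_{Y_{j+1}>a}\Big(g(Y_j)(Y_j'+2\xi)+g(Y_j')(Y_j+2\xi)\Big)\Big].
\end{equation}
If $J_{j+1}=1$ and $J_j=0$, then $\Omega_j^2$ holds and $Y_{j+1}^*\le2$. So by Claim~\ref{c:prop},
$$\Pr[J_{j+1}=1,\ J_j=0,\ Y_{j+1}>a]=\tO(Z\theta_2^j)\qquad\text{and}\qquad\Pr[J_j\ne J_j']=\tO(Z\theta_2^j).$$
Up to such an error, we may therefore bound $J_{j+1}\one_{Y_{j+1}>a}$ by $J_j$ in the first summand of \eqref{e:rec1}, and by $J_j'$ in the second. The two summands then have the same expectation, and
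$$\frac{w_{j+1}}{1+\xi}\le\E[G\,(TY_j+2\xi)]+\tO(Z\theta_2^j).$$
Wherever $G>0$, equation \eqref{e:TY} reads $TY_j=\eta Y_j+2r_j-\kappa G$. Also $\E[GY_j]=w_j$ and $\E G\le w_j/2$. Thus
$$\frac{w_{j+1}}{1+\xi}\le(\eta+\xi)w_j+2\ip G{r_j}-\kappa\|G\|^2+\tO(Z\theta_2^j).$$
Let $\beta_j\ge0$ be the upper bound in Claim~\ref{c:eff}. Since $(1+\xi)(\eta+\xi)\le\eta+2\xi=\theta-2\xi$,
\begin{equation}\label{e:rec2}
w_{j+1}\le(\theta-2\xi)w_j+(1+\tau)\beta_j+\tO(Z\theta_2^j).
\end{equation}

For the initial value, note that $J_{j_0}=1$ and $Y_{j_0}>a$ imply that $x$ is not regular or that $Y_{j_0}-Y_{j_0}^*>\tau$. So $w_{j_0}=\tO(Z)$, by Claim~\ref{c:good} and Claim~\ref{c:prop} with $q=0$. Iterating \eqref{e:rec2} gives
$$w_d\le(1+\tau)\sum_{j=0}^{d-1}\theta^{d-1-j}\beta_j+\tO\big(Z(\theta-2\xi)^d\big).$$
The error term is $o(S+R)$. By Lemma~\ref{l:poly}, the sum is at most $\frac{1-\theta}\kappa\big(1-c_1+\frac3{d-1}\big)S$. As $\frac{1-\theta}\kappa\le1+\tau$, the claim follows.
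\end{proof}

The threshold in Claim~\ref{c:rec} is $2+\tau$ rather than $2$. The next claim controls the difference.

\begin{claim}\label{c:count}
There is $C_1$, depending only on $k$, such that $\Pr[J_d=1,\ Y_d>2]\le C_1(S+R)$.
\end{claim}
\begin{proof}
Claim~\ref{c:rec} with $\tau=1/4$ covers the cubes with $Y_d>5/2$. The event $r_d>1/40$ has probability $O(b_d)=O(S+R)$. In the remaining case $2<Y_d\le5/2$, and $TY_d\le1.05$ by \eqref{e:TY}. Then $Y_d'\le1.2$ with conditional probability at least $1/8$, and this implies $0<h_{d+1}\le0.85$. By Claim~\ref{c:small}, the remaining case has probability $O(R)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:main}]
The bound on $\mu$ is \eqref{e:mu}. To bound $W$, we use \eqref{e:on} on $\Omega_d^2$, recalling that $W^*=O(\theta^d)$. On the complement we use
$$Y_d(Y_d-2)_+\le Y_d(Y_d-2-\tau)_++M\tau\one_{Y_d>2}$$
together with Claims~\ref{c:rec} and~\ref{c:count}. This gives
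$$W\le W^*+O(\theta^d|\mu|)+\big((1+\tau)^2(1-c_1)+MC_1\tau+o(1)\big)(S+R).$$
The constants $c_1$ and $C_1$ do not depend on $\tau$. So for $\tau$ small enough in terms of $k$, and then $d$ large, the coefficient of $S+R$ is at most $1-c_1/2$.
\end{proof}

\section{Concluding remarks}\label{s:remarks}

\subsubsection*{Stability}

Inequality \eqref{e:final} shows that $S+R=O(p-p^*)$. Substituting this into Claims~\ref{c:ideal} and~\ref{c:good} gives the following.

\begin{thm}
For all $k\ge2$ and $L\ge1$ there is $C$ such that the following holds for all large $d$. Let $A\subseteq\F^n$, and put $\delta=d^C\theta^{-d}(p(A)-p^*)$. Then all but a proportion $\delta$ of the $L$-dimensional cubes are ideal, and all but a proportion $\delta$ of the points are regular.
\end{thm}

So a nearly optimal set looks locally like a coset of a linear code of codimension $k$, whose columns are almost uniformly distributed over the non-zero vectors.

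\subsubsection*{Smaller values of $d$}

We have made no attempt to optimize $d_0(k)$. The formula in Theorem~\ref{t:main} agrees with the three values found in \cite{BP}, and it may well hold for all $d\ge k+1$. It fails for $d=k$ when $k$ is large. In that case the Hamming code gives about $0.289$, while a random set of density $2^{-d}$ gives about $1/e$. Alon, Axenovich and Goldwasser~\cite{AAG} suspect that $\lambda(d,1)$ tends to $1/e$. Our argument needs $d$ to be large compared with $2^k$, and it does not decide this question.

\end{document}
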